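\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\bf An elementary proof of the lower dimensional\\ slicing inequality for measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Chasapis, Giannopoulos and Liakopoulos showed that
\[
\mu(K)\ls \big(c\sqrt{n-k}\big)^k\sup_{F\in G_{n,n-k}}\mu(K\cap F)\cdot|K|^{\frac kn}
\]
for every convex body $K$ in $\R^n$ with $0\in{\rm int}(K)$, every measure $\mu$ with a density and every $1\ls k\ls n-1$. We prove this by a short induction on the dimension, in which $K$ is projected along its longest vector. The argument needs only Fubini's theorem, polar coordinates and H\"older's inequality, and it gives $13(n-k)^{\frac{n-k}{2n}}$ in place of $c\sqrt{n-k}$. We also give a short proof of their Busemann--Petty type theorem for log-concave measures.
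\end{abstract}

\section{Introduction}

This note concerns the slicing problem for arbitrary measures and sections of arbitrary codimension. Its purpose is to show that the general estimate of \cite{CGL} can be obtained from first principles.

Bourgain's slicing problem, solved by Klartag and Lehec \cite{KLe}, asked whether every convex body of volume $1$ has a hyperplane section of volume at least an absolute constant. Koldobsky proposed to replace volume by a measure $\mu$ with a density $g\gr0$. For a subspace $F$ one sets $\mu(K\cap F)=\int_{K\cap F}g$, integrating with respect to Lebesgue measure on $F$. The question is then to estimate the smallest $\alpha_{n,k}(\mu)$ such that
\begin{equation}
\mu(K)\ls \alpha_{n,k}(\mu)^k\sup_{F\in G_{n,n-k}}\mu(K\cap F)\cdot|K|^{\frac kn}
\end{equation}
for all convex bodies $K$ in $\R^n$ that contain the origin.

For symmetric $K$ and even continuous $g$, Koldobsky \cite{K1,K2} obtained the bound $c\sqrt n$ from John's theorem and a stability theorem for generalized intersection bodies; a short form of this argument appears in \cite[Section 4.3]{GKZ}. To go below $\sqrt n$ along these lines, he used in \cite{K3} an outer volume ratio estimate of Koldobsky, Paouris and Zymonopoulou \cite{KPZ}, which rests on the theory of $M$-ellipsoids and gives $c\sqrt{n/k}\,(\log(en/k))^{3/2}$. Chasapis, Giannopoulos and Liakopoulos \cite[Theorem 1.1]{CGL} proved that $\alpha_{n,k}(\mu)\ls c\sqrt{n-k}$, with no symmetry or continuity assumptions. They combined the Blaschke--Petkantschin formula for $n-k$ points, an asymptotic evaluation of the constant in that formula, and Grinberg's inequality for dual affine quermassintegrals. We recover their theorem, with a smaller constant, using none of these tools.

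\begin{theorem}\label{th:main}
Let $K$ be a convex body in $\R^n$ with $0\in K$, and let $\mu$ be a measure on $\R^n$ with a non-negative density $g$. For every $1\ls k\ls n-1$,
\begin{equation}\label{eq:main}
\mu(K)\ls\Big(13\,(n-k)^{\frac{n-k}{2n}}\Big)^k\sup_{F\in G_{n,n-k}}\mu(K\cap F)\cdot|K|^{\frac kn}.
\end{equation}
In particular, $\alpha_{n,k}(\mu)\ls13\sqrt{n-k}$.
\end{theorem}

The idea is to keep the codimension $k$ fixed and lower the dimension. If a density on $K$ has large mass and small sections, then $K$ contains a long vector $x$. The marginal on $x^\perp$ has the same mass, and its sections of codimension $k$ are just as small. Since $|K|\gr\frac1n\|x\|_2|P_{x^\perp}K|$, a lower bound for $|K|$ follows by induction. The induction starts in dimension $k+1$, where the sections are lines.

The ingredients are classical. Averaging over the Grassmannian, and the use of polar coordinates with H\"older's inequality, are basic to Koldobsky's approach. The projection inequality is the simplest case of an inequality of Rogers and Shephard \cite{RS}. The successive choice of longest vectors is familiar from arguments of Dvoretzky--Rogers type, and projections were applied to the slicing problem in a different way in \cite{KSZ}. What we add is the induction that combines them, which we have not found in the literature.

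The second result of \cite{CGL} concerns the Busemann--Petty problem for measures. Koldobsky and Zvavitch \cite{KZ1} proved that if the central hyperplane sections of one symmetric convex body have smaller measure than those of another, then the same holds for the bodies up to a factor $\sqrt n$; this order is optimal \cite{KZ2}. For log-concave measures and any codimension, \cite[Theorem 1.2]{CGL} is the next statement with $k$ in place of $\sqrt k$. Here $L_s$ is the largest isotropic constant of a convex body in $\R^s$.

\begin{theorem}\label{th:bp}
Let $\mu$ have an even log-concave density $g$ on $\R^n$, and let $1\ls k\ls n-1$. If a symmetric convex body $K$ and a compact set $D$ satisfy $\mu(K\cap F)\ls\mu(D\cap F)$ for all $F\in G_{n,n-k}$, then
\begin{equation}
\mu(K)\ls\big(c\sqrt k\,L_{n-k}\big)^k\mu(D),
\end{equation}
where $c>0$ is an absolute constant.
\end{theorem}

We prove two lemmas in Section 3 and Theorem \ref{th:main} in Section 4. Theorem \ref{th:bp} is treated separately in Section 5. There we adapt arguments of Koldobsky and Zvavitch \cite{KZ1} and of Milman and Pajor \cite{MP}, and avoid the Dann--Paouris--Pivovarov inequality used in \cite{CGL}. Related comparison theorems for log-concave functions can be found in \cite{Tz}.

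\section{Notation and preliminaries}

We write $\|\cdot\|_2$ for the Euclidean norm, $|\cdot|$ for volume in the appropriate dimension, and $\omega_n$ for the volume of the unit ball $B_2^n$. The rotationally invariant probability measures on the sphere $S^{n-1}$ and on the Grassmannian $G_{n,s}$ of $s$-dimensional subspaces are $\sigma$ and $\nu_{n,s}$. The orthogonal projection onto a subspace $E$ is $P_E$. Densities are taken to be Borel functions, so that they can be integrated over subspaces.

\medskip

\noindent\textbf{Convex bodies.} These are the compact convex sets with non-empty interior. If $0\in K$, we set $\rho_K(\theta)=\max\{r\gr0:r\theta\in K\}$, so that $|K|=\omega_n\int_{S^{n-1}}\rho_K^n\,d\sigma$.

Recall that $\omega_s=\pi^{s/2}/\Gamma(1+s/2)$. The function $\log\Gamma(1+t)$ is convex and vanishes at $0$, and $\Gamma(1+t)\gr\int_t^\infty u^te^{-u}du\gr(t/e)^t$. Hence
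\begin{equation}\label{eq:ball}
\omega_s^{1/s}\ \text{is decreasing in $s$,}\qquad\text{and}\qquad\omega_s^{1/s}\ls\sqrt{2\pi e/s}.
\end{equation}

\noindent\textbf{Log-concave measures.} This paragraph is needed only for Theorem \ref{th:bp}. The isotropic constant of a finite measure $\eta$ on $\R^s$ with a log-concave density $f$ is
\[
L_\eta=\big(\sup f/\eta(\R^s)\big)^{\frac1s}\big(\det{\rm Cov}(\eta)\big)^{\frac1{2s}},
\]
where ${\rm Cov}(\eta)$ is the covariance matrix of $\eta/\eta(\R^s)$. A convex body $W$ is isotropic, with isotropic constant $L_W$, if $|W|=1$ and the uniform measure on $W$ has mean $0$ and covariance $L_W^2I$. The cube shows that $L_s\gr1/\sqrt{12}$. We use three standard facts.
\begin{enumerate}
\item[(a)] Every symmetric convex body $K$ in $\R^n$ satisfies $\mathcal E\subseteq K\subseteq\sqrt n\,\mathcal E$ for some centered ellipsoid $\mathcal E$ (John \cite{J}).
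\item[(b)] There is an absolute constant $\kappa\gr1$ such that $L_\eta\ls\kappa L_s$ for all $\eta$ as above \cite[Proposition 2.5.12]{BGVV}.
\item[(c)] Every isotropic convex body $W$ in $\R^n$ contains $L_WB_2^n$ \cite[Theorem 4.1]{KLS}.
\end{enumerate}

\section{Two auxiliary estimates}

The first lemma computes the average of the sections of a function.

\begin{lemma}\label{lem:average}
For every $1\ls k\ls n-1$ and every Borel function $f:\R^n\to[0,\infty]$,
\begin{equation}\label{eq:average}
\int_{G_{n,n-k}}\Big(\int_Ff\Big)\,d\nu_{n,n-k}(F)=b_{n,k}\int_{\R^n}\frac{f(x)}{\|x\|_2^k}\,dx,
\end{equation}
where
\begin{equation}\label{eq:b}
b_{n,k}=\frac{(n-k)\,\omega_{n-k}}{n\,\omega_n}\gr\frac{n-k}{n}\,\omega_n^{-k/n}\gr\Big(\frac{\sqrt n}{9}\Big)^k.
\end{equation}
\end{lemma}

\begin{proof}
Use polar coordinates in $F$. By rotational invariance, a random unit vector in a random subspace has distribution $\sigma$. Thus the left hand side of \eqref{eq:average} equals
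\[
(n-k)\,\omega_{n-k}\int_{S^{n-1}}\int_0^\infty r^{n-k-1}f(r\theta)\,dr\,d\sigma(\theta).
\]
This is the right hand side, written in polar coordinates in $\R^n$. The inequalities in \eqref{eq:b} follow from \eqref{eq:ball}, because $\frac n{n-k}\ls k+1\ls2^k$ and $2\sqrt{2\pi e}<9$.
\end{proof}

The second lemma is the special case of \cite{RS} mentioned in the introduction.

\begin{lemma}\label{lem:projection}
Let $K$ be a convex body in $\R^n$, $n\gr2$, that contains $0$ and a point $x\neq0$. Then
\begin{equation}
|K|\gr\frac{\|x\|_2}{n}\,|P_{x^\perp}K|.
\end{equation}
\end{lemma}

\begin{proof}
Write $P=P_{x^\perp}$, and for $y\in x^\perp$ let $\ell(y)$ be the length of $K\cap(y+\R x)$. For $z\in K$ and $0<t<1$, the segment $(1-t)z+t[0,x]$ lies in $K$. Hence $\ell\gr t\|x\|_2$ on $(1-t)PK$, and
\[
|K|=\int_{x^\perp}\ell(y)\,dy\gr\|x\|_2\int_0^1|(1-t)PK|\,dt=\frac{\|x\|_2}{n}\,|PK|.\qedhere
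\]
\end{proof}

\section{Slicing estimates for arbitrary measures}

We read Theorem \ref{th:main} as a lower bound for the volume of $K$.

\begin{proposition}\label{prop:volume}
Let $1\ls k\ls n-1$ and $a>0$, and let $K$ be a convex body in $\R^n$ with $0\in K$. Suppose that a Borel function $f:\R^n\to[0,\infty]$ vanishes outside $K$ and satisfies
\begin{equation}\label{eq:hyp}
\int_{\R^n}f\gr a^k\qquad\text{and}\qquad\int_Ff\ls1\quad\text{for all }F\in G_{n,n-k}.
\end{equation}
Then
\begin{equation}
|K|\gr\Big(\frac a9\Big)^n\sqrt{\frac{(k+1)!}{n!}}.
\end{equation}
\end{proposition}

\begin{proof}
We fix $k$ and $a$, and use induction on $n$.

If $n=k+1$, the subspaces in \eqref{eq:hyp} are lines, so $\int_0^\infty f(r\theta)\,dr\ls1$ for all $\theta\in S^{n-1}$. Polar coordinates and H\"older's inequality give
\[
a^k\ls n\omega_n\int_{S^{n-1}}\int_0^{\rho_K(\theta)}r^kf(r\theta)\,dr\,d\sigma(\theta)
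\ls n\omega_n\int_{S^{n-1}}\rho_K^k\,d\sigma\ls n\,\omega_n^{1/n}|K|^{\frac kn}.
\]
Since $n\,\omega_n^{1/n}\ls2(k+1)\ls4^k$, we get $|K|\gr(a/4)^n$, which is more than we need.

Now let $n\gr k+2$, and let $x$ be a point of $K$ of maximal Euclidean norm. By \eqref{eq:hyp} and Lemma \ref{lem:average} we have $1\gr(\sqrt n/9)^k\,a^k/\|x\|_2^k$, that is,
\begin{equation}\label{eq:long}
\|x\|_2\gr\frac{a\sqrt n}{9}.
\end{equation}
Put $u=x/\|x\|_2$ and consider the marginal
\[
h(y)=\int_\R f(y+tu)\,dt,\qquad y\in x^\perp.
\]
It vanishes outside $P_{x^\perp}K$, which is a convex body in $x^\perp$ containing $0$, and it has the same integral as $f$. If $E$ has codimension $k$ in $x^\perp$, then $E\oplus\R u$ has codimension $k$ in $\R^n$, and so
\[
\int_Eh=\int_{E\oplus\R u}f\ls1.
\]
Thus the inductive hypothesis applies to $P_{x^\perp}K$ and $h$. Together with Lemma \ref{lem:projection} and \eqref{eq:long}, it yields
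\[
|K|\gr\frac{\|x\|_2}{n}\,|P_{x^\perp}K|\gr\frac{a}{9\sqrt n}\Big(\frac a9\Big)^{n-1}\sqrt{\frac{(k+1)!}{(n-1)!}}=\Big(\frac a9\Big)^n\sqrt{\frac{(k+1)!}{n!}}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:main}]
Let $M$ be the supremum in \eqref{eq:main}. We may assume that $M<\infty$ and $\mu(K)>0$. Then Lemma \ref{lem:average} shows that $M>0$ and $\mu(K)<\infty$. Apply Proposition \ref{prop:volume} to $f=g\mathbf 1_K/M$ with $a=(\mu(K)/M)^{1/k}$. Since
\[
\frac{n!}{(k+1)!}=\binom n{k+1}(n-k-1)!\ls2^n(n-k)^{n-k},
\]
we obtain $a\ls9\sqrt2\,(n-k)^{\frac{n-k}{2n}}|K|^{\frac1n}$. As $9\sqrt2<13$, this gives \eqref{eq:main}.
\end{proof}

\section{Comparison estimates for log-concave measures}

\begin{proof}[\bf Proof of Theorem \ref{th:bp}]
We may assume that $\mu(K)>0$. Since $g$ is even and log-concave, we may normalize it so that $\sup g=g(0)=1$. For $T\in SL(n)$, replacing $(K,D,g)$ by $(TK,TD,g\circ T^{-1})$ changes neither $\mu(K)$ nor $\mu(D)$. It also preserves the hypothesis, because on each subspace both sides are multiplied by the same Jacobian. In any such position, Lemma \ref{lem:average} gives
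\begin{equation}\label{eq:compare}
\int_K\frac{g(x)}{\|x\|_2^k}\,dx\ls\int_D\frac{g(x)}{\|x\|_2^k}\,dx<\infty.
\end{equation}

Suppose first that $k\gr n/2$. We follow \cite{KZ1}. By (a) we may assume that $rB_2^n\subseteq K\subseteq\sqrt n\,rB_2^n$ for some $r>0$. Cancelling the integral over $K\cap D$ in \eqref{eq:compare}, we get
\[
(\sqrt n\,r)^{-k}\mu(K\setminus D)\ls r^{-k}\mu(D\setminus K).
\]
Hence $\mu(K)\ls n^{k/2}\mu(D)\ls(2k)^{k/2}\mu(D)$, which suffices because $L_{n-k}\gr1/\sqrt{12}$.

Suppose now that $k<n/2$. As in \cite{MP}, choose the position in which the restriction of $\mu$ to $K$ has covariance $\tau^2I$ for some $\tau>0$. By (b) we have $\tau\ls\kappa L_n\mu(K)^{1/n}$, so Jensen's inequality gives
\[
\int_K\frac{g(x)}{\|x\|_2^k}\,dx\gr\mu(K)\,(n\tau^2)^{-\frac k2}\gr(\kappa\sqrt n\,L_n)^{-k}\mu(K)^{\frac{n-k}n}.
\]
On the other hand, $0\ls g\mathbf 1_D\ls1$ and $\|x\|_2^{-k}$ is radially decreasing. Therefore, if $B$ is the centered ball of volume $\mu(D)$,
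\[
\int_D\frac{g(x)}{\|x\|_2^k}\,dx\ls\int_B\frac{dx}{\|x\|_2^k}=\frac n{n-k}\,\omega_n^{k/n}\mu(D)^{\frac{n-k}n}\ls\Big(\frac9{\sqrt n}\Big)^k\mu(D)^{\frac{n-k}n},
\]
by \eqref{eq:b}. Since $\frac n{n-k}\ls2$, it follows from \eqref{eq:compare} that
\begin{equation}\label{eq:Ln}
\mu(K)\ls\Big(81\kappa^2L_n^{\frac n{n-k}}\Big)^k\mu(D).
\end{equation}

It remains to pass from $L_n$ to $L_{n-k}$. Let $W$ be an isotropic convex body in $\R^n$ and let $E\in G_{n,n-k}$. The marginal on $E$ of the uniform measure on $W$ is log-concave and has covariance $L_W^2I$. By (c), its density at $0$ is $|W\cap E^\perp|\gr\omega_kL_W^k\gr k^{-k/2}L_W^k$. Applying (b) to this marginal and using $k<n-k$, we get
\[
\kappa L_{n-k}\gr\big(k^{-k/2}L_W^k\big)^{\frac1{n-k}}L_W\gr k^{-1/2}L_W^{\frac n{n-k}}.
\]
Taking the supremum over $W$ and substituting in \eqref{eq:Ln} completes the proof.
\end{proof}

\section{Concluding remarks}

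\noindent{\it 6.1.} Theorem \ref{th:main} gives $\alpha_{n,k}(\mu)\ls13\sqrt e$ whenever $n-k\ls n/\log n$. For $k=1$ the order $\sqrt n$ is optimal, by a theorem of Klartag and Livshyts \cite{KLi}. In general $\sup_\mu\alpha_{n,k}(\mu)\gr c\sqrt{n/k}$, as shown by Tao \cite{Tao} following Haddad \cite{H}. Our argument does not reach this order for intermediate $k$, where the bound of \cite{K3} is stronger.

\medskip

\noindent{\it 6.2.} Let $A$ be a compact set with $\int_{A\cap F}g\ls\varepsilon$ for all $F\in G_{n,n-k}$. Theorem \ref{th:main}, applied to the density $g\mathbf 1_A$, gives the stability estimate
\[
\int_Ag\ls\big(13\sqrt{n-k}\big)^k\,|{\rm conv}(A\cup\{0\})|^{\frac kn}\,\varepsilon.
\]
Theorem 1.4 in the arXiv version of \cite{CGL} states such an estimate with $|A|$ in place of the volume of the convex hull, but the convex hull cannot be omitted. Indeed, take $g\equiv1$ and $A=\{1\ls\|x\|_2\ls1+\delta\}$. As $\delta\to0$, both $\int_Ag$ and the best $\varepsilon$ are of order $\delta$, while $|A|^{k/n}\to0$.

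\footnotesize
\noindent{\bf Keywords:} Convex bodies, slicing inequality for measures, marginals, projections, Busemann--Petty problem.

\smallskip

\noindent{\bf 2020 MSC:} Primary 52A23; Secondary 52A20, 52A40.

\end{document}
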